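\documentclass[12pt]{amsart}

\usepackage{fullpage,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\def\bZ{\mathbb{Z}}
\def\bQ{\mathbb{Q}}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bL{\mathbb{L}}
\def\al{\alpha}
\def\ga{\gamma}
\def\ka{\kappa}
\def\lam{\lambda}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\dd{\textnormal{d}}
\def\cO{\mathcal{O}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\title{Monodromy conjecture for hypersurfaces with a singular initial form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the strong monodromy conjecture, with multiplicities, for the motivic zeta function of every hypersurface singularity whose projectivized tangent cone has at most simple singularities. The dimension and the terms of higher order are arbitrary. Under a numerical condition we also treat weighted initial forms, and all singularities resolved by iterating the weighted blowup of a semi-quasihomogeneous point.
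\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\bC[x_0,\ldots,x_n]$, $n\ge1$, define a hypersurface singular at the origin. According to the strong monodromy conjecture, a pole of order $k$ of the local motivic zeta function $Z^{mot}_{f,0}(s)$ is a root of multiplicity at least $k$ of the local $b$-function $b_{f,0}(s)$. Blanco, Budur and van der Veer \cite{BBV} proved this when some weighted initial form of $f$ has an isolated singularity, for instance when the projectivized tangent cone is smooth. In that case the terms of higher order create no poles. Here we allow the initial form to be singular away from the origin, so that these terms produce arbitrarily many new candidate poles.

\begin{thm}\label{thmA}
The strong monodromy conjecture holds for every hypersurface singularity whose projectivized tangent cone has at most simple (that is, $ADE$) singularities.
\end{thm}

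The singularity of $f$ need not be isolated. For $n=1$ the hypothesis is empty, a point of multiplicity $k$ on $\bP^1$ being of type $A_{k-1}$.

To state the weighted version, fix $w\in\bZ_{>0}^{n+1}$, put $|w|=\sum w_i$, and write $f=f_d+f_{>d}$, where $f_d\ne0$ is the part of lowest weighted degree. \emph{We assume throughout that the critical locus of $f_d$ has dimension at most one.} It consists of the origin and finitely many $\bC^*$-orbits. The restriction of $f_d$ to a slice at a point $p$ of such an orbit is an isolated singularity in $n$ variables, called a \emph{transversal singularity}. Let $\al_p\le\al'_p$ be its two smallest spectral numbers, with the spectrum taken in $(0,n)$. For type $A_1$ we set $\al'_p=\al_p+1$.

The $w$-weighted blowup, with exceptional divisor $E_0$, is an embedded $\bQ$-resolution of $f$ along $E_0$ except at one point for each critical orbit. If the transversal singularity there is semi-quasihomogeneous, it determines a further weighted blowup, which again leaves finitely many points unresolved. We call $f$ \emph{iterated semi-weighted homogeneous} if this process meets only semi-quasihomogeneous points and stops; see \ref{subTree} for the precise definition. This holds \emph{for every} $f_{>d}$ if the transversal singularities are simple or simple elliptic (Lemma \ref{lemTree}).

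\begin{thm}\label{thmB}
The strong monodromy conjecture holds for $f=f_d+f_{>d}$ at the origin in each of the following cases:
\begin{enumerate}
\item[(a)] all transversal singularities are simple, and $|w|/d\le\al'_p$ for all $p$;
\item[(b)] $f$ is iterated semi-weighted homogeneous, and $|w|/d<\al_p$ for all $p$.
\end{enumerate}
\end{thm}

The main theorem of \cite{BBV} is the case with no critical orbit. The inequality in (a) is automatic for equal weights, which gives Theorem \ref{thmA}. By (b), simple elliptic singularities can be allowed as well, still with arbitrary $f_{>d}$, as soon as $|w|/d<(n-1)/2$.

Theorem \ref{thmB} follows from the next two results. The \emph{ratio} of a divisor with numerical data $(N,\nu)$ is $\nu/N$. A \emph{dilation} of $f_d$ is a vector field $\xi$ of weighted degree zero with $\xi f_d=0$ and $\dv\xi\neq0$. Let $\cE$ be the set of divisors constructed in \ref{subTree}, from which we remove $E_0$ if all transversal singularities are simple and $f_d$ has a dilation. Let $e(\ga)\in\{0,1,2\}$ be the largest number of divisors in $\cE$ of ratio $\ga$ passing through one point.

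\begin{thm}\label{thmP}
Let $f$ be iterated semi-weighted homogeneous. The order of $-\ga$ as a pole of $Z^{mot}_{f,0}(s)$ is at most $e(\ga)$ if $\ga\ne1$, and at most $e(1)+1$ if $\ga=1$.
\end{thm}

\begin{thm}\label{thmR}
In both cases of Theorem \ref{thmB}, $(s+\ga)^{e(\ga)}$ divides $b_{f,0}(s)/(s+1)$ for all $\ga$.
\end{thm}

\begin{rmk}
For example, let $d\ge7$, let $c_i\in\bC$ be general, and take
$$f=x_0^{d-4}(x_1^2-x_0^3)^2+x_0^{d-2}(x_2^2+\ldots+x_n^2)+\sum_{i=1}^nc_ix_i^d+x_0^{d+3}.$$
The projectivized tangent cone has one singular point, of type $A_3$. The process takes three steps, with ratios $\frac{n+1}{d}$, $\frac{4n+1}{2d+4}$, $\frac{5n+1}{2d+6}$. Their negatives are roots of $b_{f,0}(s)$, and together with $-1$ they are the only possible poles.
\end{rmk}

\begin{rmk}
For plane curves Theorem \ref{thmA} is due to Loeser \cite{Lo1} and, for the multiplicities in the non-reduced case, Blanco \cite{Bl}. The closest results in higher dimension concern homogeneous polynomials, that is, $f_{>d}=0$. Bath and Veys \cite{BV} show that poles are roots in three variables when the reduced projective curve has quasihomogeneous singularities. Saito \cite{Sa} also treats the topological zeta function in more variables, when the singular points are homogeneous and isolated. The role of dilations for the root $-|w|/d$ comes from these papers, and goes back to Walther \cite{Wa}. For superisolated and L\^e-Yomdin surfaces, the weaker conjecture on monodromy eigenvalues is treated in \cite{ACLM,AGGL}. In other directions, poles are known to be roots for hyperplane arrangements \cite{DY,Wu}, and special poles of arbitrary polynomials are handled in \cite{BSZ,Es}.
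\end{rmk}

\begin{rmk}
The main point is Theorem \ref{thmR}. As in \cite{Lo1,Lo2}, a root comes from the non-vanishing of a class on an exceptional divisor. However, the non-resonance conditions of \cite{Lo2} can fail here. We replace them by following one primitive, supplied by the functional equation, through the whole resolution.
\end{rmk}

\begin{rmk}
We do not obtain the conjecture for all isolated singularities, and we could not remove the inequalities from Theorem \ref{thmB}. Arbitrary $f_{>d}$ can be allowed for simple and simple elliptic points because these deform only to quasihomogeneous singularities.
\end{rmk}

\section{Motivic zeta functions}

\subsection{Motivic zeta functions}
Let $\cM=K_0(Var_\bC)[\bL^{-1}]$, so that $Z^{mot}_{f,0}(s)\in\cM[[\bL^{-s}]]$. We say that $-\ga$ is a \emph{pole of order at most $k$} of a series if the series becomes a polynomial in $\bL^{-s}$ after multiplication by factors $1-\bL^{-(Ns+\nu)}$, with $N,\nu>0$, at most $k$ of which have $\nu/N=\ga$. This property is stable under sums. Unless $E_0$ has been removed from $\cE$, our proof gives one denominator that works for all $\ga$. In general the same is true after inverting all $\bL^j-1$, since factors with different ratios then become comaximal.

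An \emph{embedded $\bQ$-resolution} is a modification that is locally the quotient of a normal crossings situation by a finite diagonal group. Stratify its fiber over the origin so that, along each stratum $S_k$, the (small) group is constant, and $f$ and $\dd x$ have divisors $\prod t_i^{N_{i,k}}$ and $\prod t_i^{\nu_{i,k}-1}$. As in \cite{BBV}, we use the formula \cite[Theorem 4]{LMVV}
\begin{equation}\label{eqZ}
Z^{mot}_{f,0}(s)=\bL^{-(n+1)}\sum_k[S_k]\,T_k(s)\prod_{i=0}^n\frac{(\bL-1)\bL^{-(N_{i,k}s+\nu_{i,k})}}{1-\bL^{-(N_{i,k}s+\nu_{i,k})}}.
\end{equation}
Here $T_k(s)$ has no poles and depends only on the group action and the numerical data.

\subsection{Iterated weighted blowups}\label{subTree}
A \emph{chart} is a formal map $\phi:(y_1,\ldots,y_n,\tau)\mapsto x$ with $\phi(y,0)=0$, invariant under a finite diagonal group $A$, such that
\begin{equation}\label{eqChart}
\phi^*f=\tau^NF(y,\tau),\qquad \phi^*\dd x=U\tau^{\nu}\,\frac{\dd\tau}{\tau}\wedge\dd y,
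\end{equation}
where $U$ is a unit and $F_0=F(y,0)$ defines an isolated singularity at $y=0$. Modulo $A$, each of our charts is the formal neighborhood of a point on a divisor $\{\tau=0\}$ of ratio $\nu/N$. We denote the chart and the point by the same letter, and use it as an index for the data of the chart when needed.

The \emph{initial charts} correspond to the critical orbits of $f_d$. For a point $p$ of such an orbit with $p_j\ne0$, let $y$ be coordinates centered at $p$ on the slice $S=\{x_j=p_j\}$, and let $\phi(y,\tau)=\tau^w\cdot(p+y)$. Then $(N,\nu)=(d,|w|)$, $A$ is the stabilizer of $p$, and $F_0$ is the transversal singularity. At all other points of $E_0$ the analogous function $F_0$ is smooth or a unit, so we have $\bQ$-normal crossings there. Put $\beta_0=|w|/d$.

Let $p$ be a chart with $F_0$ semi-quasihomogeneous. Normalize the weights $\wt y_i=v_i\in(0,\frac12]$ so that the initial form $g$ of $F_0$ has weight $1$. Then $\al_p=\sum v_i$ is the smallest spectral number of $F_0$. The group $A$ preserves the weight filtration by \cite[Theorem 2.1]{GHP}, so the $y_i$ can still be taken to be eigenvectors. Let $m_1=1,m_2,\ldots,m_\mu$ be a monomial basis of $\bC[y]/(\pa g)$. It is also a basis of $\bC[[y]]/(\pa F_0)$. By successive equivariant substitutions $y\mapsto y+O(\tau^k)$, we make the coefficient of each $\tau^k$, $k\geq 1$, in $F$ a linear combination of the $m_i$. In particular,
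\begin{equation}\label{eqNF}
F=g(y)+\sum_{\wt m_i<1}a_i(\tau)m_i+R(y,\tau),\qquad a_i(0)=0,
\end{equation}
where all terms of $R$ have weight $\ge1$ in $y$, and those of $R(y,0)$ have weight $>1$. Put
$$\ka=\min_i\frac{\ord a_i}{1-\wt m_i}\in\bQ_{>0}\cup\{\infty\}.$$

If $\ka=\infty$, we call $p$ \emph{terminal}. We let $E_p$ be the divisor of the $v$-weighted blowup of the $\tau$-axis (for $n=1$, the axis itself). Its ratio is $\beta_p=\al_p$. Since $g$ has an isolated singularity, this blowup gives $\bQ$-normal crossings over $p$.

If $\ka<\infty$, let $E_p$ be the divisor of the weighted blowup of the point $p$, with primitive integral weight vector $(r\ka v,r)$. Again we have $\bQ$-normal crossings where $E_p$ meets the strict transform of $\{\tau=0\}$, because there the strict transform of $F$ restricts to $g$. The rest of $E_p$ is covered by
\begin{equation}\label{eqSub}
y_i=\tau^{\ka v_i}y_i',\qquad\tau=(\tau')^r.
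\end{equation}
In the coordinates $(y',\tau')$, (\ref{eqChart}) holds with $N'=r(N+\ka)$, $\nu'=r(\nu+\ka\al_p)$, and
$$U'=rU(0)+O(\tau'),\qquad F'=G(y')+O(\tau'),\qquad G=g+\sum_{\wt m_i<1}c_im_i,$$
where $U',F'\in\bC[y'][[\tau']]$ and not all $c_i$ are zero. The ratio of $E_p$ is
\begin{equation}\label{eqRatio}
\beta_p=\frac{\nu+\ka\al_p}{N+\ka},
\end{equation}
an average of $\nu/N$ and $\al_p$ with positive coefficients. The $m_i$ form a basis of $\bC[y']/(\pa G)$, so $G^{-1}(0)$ has finitely many singular points. Centering $y'$ at such a point, and taking its stabilizer as the group, gives a chart $q$, called a \emph{successor} of $p$. At the remaining points of $E_p$ we have $\bQ$-normal crossings.

We say that $f$ is \emph{iterated semi-weighted homogeneous} if, starting from the initial charts and passing repeatedly to successors, one obtains finitely many charts and $F_0$ is semi-quasihomogeneous in each of them. A chart is called \emph{simple} if $F_0$ is, and $\al'_p$ is defined from $F_0$ as in the introduction.

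\begin{lem}\label{lemTree}
Let $p$ be a non-terminal chart.

(i) $G\notin(\pa G)$.

(ii) If $q$ is a successor of $p$, then $\al_q\ge\al_p$. If $p$ is simple, so is $q$, and $\al'_q\ge\al'_p$.

(iii) If all transversal singularities are simple or simple elliptic, then $f$ is iterated semi-weighted homogeneous.
\end{lem}
\begin{proof}
(i) By the Euler relation, $G\equiv\sum(1-\wt m_i)c_im_i\not\equiv0$ modulo $(\pa G)$.

(ii) Rescaling shows that $g$ deforms to the germ of $G$ at $q$. Simple singularities deform only to simple ones \cite{AGV}, and the number of spectral numbers below a given bound cannot increase under deformation \cite{St}.

(iii) This class is closed under deformation and consists of quasihomogeneous singularities \cite{AGV}. Hence $G\in(\pa G)$ locally at each point of $G^{-1}(0)$. By (i), $G$ has a critical point outside $G^{-1}(0)$. So the Milnor number drops strictly when passing to a successor.
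\end{proof}

\subsection{Vector fields of degree zero}
The minimal exponent $\tilde\al(h)$ of a singular germ $h$ is the negative of the largest root of $b_{h,0}(s)/(s+1)$. For an isolated singularity it is the smallest spectral number. By \cite[Proposition 2.1]{CDM}, for any positive weights,
\begin{equation}\label{eqUB}
\tilde\al(h)\le(\text{sum of the weights})/(\text{weighted order of }h).
\end{equation}

Let $\eps=\sum w_ix_i\pa_i$. A vector field $\xi$ of degree zero with $\xi f_d=0$ is tangent to each critical orbit. Thus $\xi(p)=\lam_p\eps(p)$ for some $\lam_p\in\bC$.

\begin{lem}\label{lemVF}
Assume that all transversal singularities are simple, and let $\xi$ be as above.

(i) $\dv\xi=\lam_p(|w|-d\al_p)$ for each $p$.

(ii) If $\dv\xi=0$ and all $\lam_p$ are real and $\le0$, then all $\lam_p$ vanish.
\end{lem}
\begin{proof}
The semisimple part of $\xi$ kills $f_d$ and has the same divergence and the same $\lam_p$. After a weighted homogeneous change of coordinates we may thus assume $\xi=\sum c_ix_i\pa_i$. Then $c_i=\lam_pw_i$ whenever $p_i\ne0$.

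(i) The field $\zeta=\xi-\lam_p\eps$ is tangent to the slice $S$, vanishes at $p$, and multiplies $F_0$ by $-\lam_pd$. Choose coordinates on $S$ with $F_0=g$. Then $\zeta+\lam_pd\sum v_iy_i\pa_{y_i}$ kills $g$. It is therefore a combination of the fields $(\pa_ig)\pa_j-(\pa_jg)\pa_i$, and its divergence vanishes at $p$. This says that $\dv\xi-\lam_p|w|+\lam_pd\al_p=0$.

(ii) Taking real parts, assume the $c_i$ real. Split off the quadratic part of $f_d$, compatibly with $\eps$ and $\xi$. This changes none of $\dv\xi$, $\lam_p$, $|w|-d\al_p$. So we may assume that $f_d$ has no quadratic terms, and we show that then $\xi=0$.

Otherwise $\lam=\max c_i/w_i>0$. The weights $w'=w-c/\lam$ are non-negative, $|w'|=|w|$, and $f_d$ has $w'$-degree $d$. Let $L\ne0$ be the coordinate subspace of $w'$-weight $0$, and $L'$ the one of $w'$-weight $d$. On $L$ we have $\xi=\lam\eps$, so $L\setminus0$ contains no critical point. A coordinate of $L'$ occurs in $f_d$ only linearly, multiplied by a monomial of degree $\ge2$ in the coordinates of $L$. Hence $L'$ lies in the critical locus, and $\dim L'\le1$. Along $L$ only the derivatives in the directions of $L'$ can be nonzero, so $\dim L\le\dim L'$. Thus both are lines.

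Take $p\in L'\setminus0$. Since $\xi$ kills the monomials just described, $\lam_p<0$. So $\al_p=|w|/d$ by (i). On the slice at $p$, give the coordinate of $L$ weight $d/2$ and keep the other weights $w'_i$. Then $F_0$ has order $\ge d$, and (\ref{eqUB}) gives $\al_p\le|w|/d-1/2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thmP}}
The blowups at non-terminal charts are algebraic, since they are defined by ideals of finite colength. The contribution of a terminal point to the motivic integral can be computed in an \'etale neighborhood. There the $y_i$ can be chosen algebraic, by Artin approximation \cite{Ar} over the ring of $A$-invariants, applied to the equation saying that $F$ lies in the ideal generated by the monomials in $y$ of weight $\ge1$. So (\ref{eqZ}) applies to the resolution of \ref{subTree}.

At most two of the divisors $E_0,E_p$ pass through a point, and such a pair consists of some $E_p$ and the divisor containing $p$. The rest of the strict transform is smooth in the local covers and has ratio $1$. This proves the theorem if $E_0\in\cE$.

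Now suppose that the transversal singularities are simple and that $f_d$ has a dilation. By Lemma \ref{lemVF}(i), $\al_p\ne\beta_0$ for all initial $p$. So $E_0$ meets no $E_p$ of ratio $\beta_0$, and removing it changes $e(\ga)$ only if $\ga=\beta_0$ and no $E_p$ has this ratio. Assume we are in this case. Let $k=1$ if $\beta_0=1$ and $k=0$ otherwise. We have to bound the order at $-\beta_0$ by $k$.

Consider first $f_d$ itself. As above, we may take the dilation to be $\sum c_ix_i\pa_i$. The conditions for it to kill $f_d$ are linear with integer coefficients, so we may take $c\in\bZ^{n+1}$. For $M\gg0$, $f_d$ is homogeneous of degree $Md$ for the positive weights $Mw+c$, and $|Mw+c|/Md\ne\beta_0$. For these weights all initial charts of $f_d$ are terminal, with the same numbers $\al_p$. So $Z^{mot}_{f_d,0}(s)$ has order at most $k$ at $-\beta_0$.

To compare $f$ with $f_d$, return to the weights $w$. At each initial chart insert an extra blowup with weights $(\ka_0v,1)$, where $0<\ka_0<\min(\ka,1)$ is rational. Since $\ka_0v_i<1$, substitutions $y\mapsto y+O(\tau)$ do not affect it, so it is the same blowup for $f$ and for $f_d$. On the new divisor the polynomial $G$ equals $g$. Continuing the process at its only singular point produces the same divisors as before. By (\ref{eqRatio}), the new divisor does not have ratio $\beta_0$. The strata contained in the strict transform of $E_0$, with their groups and numerical data, are now identical for $f$ and $f_d$. Their terms in (\ref{eqZ}) cancel in $Z^{mot}_{f,0}(s)-Z^{mot}_{f_d,0}(s)$, which therefore has order at most $k$ at $-\beta_0$. $\hfill\Box$

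\section{Bernstein-Sato polynomials}

\subsection{$b$-functions}\label{subB}
Let $\cO=\bC\{x\}$, let $\cD$ be its ring of differential operators, let $J=(f,\pa f)$, and put $\tilde b(s)=b_{f,0}(s)/(s+1)$. Recall that $\tilde b(s)$ is the minimal polynomial with $\tilde b(s)f^s\in\cD[s]Jf^s$. Indeed, $(s+1)Jf^s\subset\cD[s]f^{s+1}$. Conversely, if $b_{f,0}(s)f^s=P(s)f^{s+1}$, then $P(-1)$ kills $1$, so $P\in(s+1)\cD[s]+\sum\cD\pa_i$.

Introduce a variable $z$ and put $\theta=z\pa_z$. The $\cO$-linear map
$$\cO[z]e^{zf}\to\cO[f^{-1},s]f^s,\qquad z^je^{zf}\mapsto s(s-1)\cdots(s-j+1)f^{s-j},$$
is injective and $\cD$-linear, and it turns $\theta$ into $s$. So
\begin{equation}\label{eqFE}
\tilde b(\theta)e^{zf}\in\cD[\theta]Je^{zf}.
\end{equation}
Since $\cD=\cO+\sum\pa_i\cD$, there are $h_j\in J$ and an $n$-form $\eta$, polynomial in $z$, such that
\begin{equation}\label{eqEta}
\dd(\eta e^{zf})=\tilde b(\theta)e^{zf}\dd x+\sum_jh_j\theta^je^{zf}\dd x,
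\end{equation}
and the coefficients of $\eta e^{zf}$ lie in $\cD[\theta]Je^{zf}$. We fix this $\eta$. For a given $\ga$ we write
$$\tilde b(s)=\tilde b(-\ga)+(s+\ga)b_\ga(s).$$

\subsection{Brieskorn lattices}\label{subBr}
For a polynomial or a formal power series $h(y)$ put
$$Q_h=\frac{\Omega^n}{\dd h\wedge\Omega^{n-1}},\qquad \cG_h=\frac{\Omega^n[u^{\pm1}]e^{uh}}{\dd(\Omega^{n-1}[u^{\pm1}]e^{uh})},$$
using polynomial, respectively formal, forms in $y$. The operator $\theta=u\pa_u$ acts on $\cG_h$. We denote the class of $\psi e^{uh}$ simply by $\psi$. Thus $\theta\psi=(u\pa_u+uh)\psi$, and
\begin{equation}\label{eqDiv}
\dd h\wedge\zeta=-u^{-1}\dd\zeta\quad\text{in }\cG_h.
\end{equation}

Fix a chart $p$, and give $\dd y$ weight $\al_p$ and $u$ weight $-1$. It is classical that the $m_i\dd y$ form a $\bC[u^{\pm1}]$-basis of the polynomial version of $\cG_g$, and that their weights are the spectral numbers \cite{AGV}. By the Euler relation, $\theta$ acts as $-a$ on the part $\cG_g^a$ of weight $a$.

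Let $h$ be $F_0$ or $G$. The terms of $u(h-g)$ all have positive weight in the first case, and all have negative weight in the second. So the part of weight $a$ of $\psi e^{u(h-g)}$ is a finite sum. Its class defines a map
$$\cG_h\to\cG_g^a,\qquad\psi\mapsto\psi^a_p,\qquad\text{with}\quad(\theta\psi)^a_p=-a\psi^a_p.$$
If $q$ is a successor of $p$, the germ of $G$ at $q$ is the function $F_0$ of the chart $q$. So an element $\psi\in\cG_G$ has components $\psi^a_p$ at infinity, and also components $\psi^a_q$ at each successor.

For $h=G$, division by $\dd G$ and (\ref{eqDiv}) write any $\psi$ as a finite sum $\sum c_{ij}u^jm_i\dd y$, without raising the degree in $u$. The part of highest weight of this sum is the highest nonzero component $\psi_p^a$. In particular the expression is unique. So if a form $u^k\chi+(\text{lower powers of }u)$ is zero in $\cG_G$, then $\chi=0$ in $Q_G$.

\begin{lem}\label{lemLead}
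Let $\psi\in\cG_{F_0}$ be represented by $u^k\chi+(\text{lower powers of }u)$. If $\psi^a_p=0$ for all $a<c$, then in $Q_{F_0}$ the form $\chi$ is a combination of the $m_i\dd y$ of weight $\ge c+k$. In particular $\chi=0$ in $Q_{F_0}$ if $p$ is simple, $k\ge1$ and $c\ge(n-1)/2$.
\end{lem}
\begin{proof}
For any $M$, repeated division writes $\psi$ as $\sum_{-M<j\le k}c_{ij}u^jm_i\dd y$ plus a form all of whose terms have weight $>M$. Here $\chi=\sum c_{ik}m_i\dd y$ in $Q_{F_0}$. For large $M$, if the part of lowest weight of the finite sum had weight $<c$, it would be a nonzero component of $\psi$. This proves the first claim. The second follows since the spectral numbers of a simple singularity lie in the open interval $(\frac{n-1}2,\frac{n+1}2)$.
\end{proof}

\subsection{A non-vanishing result}
From now on $f$ is iterated semi-weighted homogeneous. In this subsection $p$ is a non-terminal chart, and we write $y$ for the variables of $G$.

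\begin{lem}\label{lemH}
Let $\chi$ be a combination of the $m_i\dd y$ of weight $<a$, with $G\chi=0$ in $Q_G$. Suppose that at every successor $q$, the class of $\chi$ in the local space $Q_{F_0}$ has a representative of weight $\ge a$ for the weights of $q$. Assume $n\geq 2$. Then $\chi=0$.
\end{lem}
\begin{proof}
For a reduced function $h$ and $c=k+\lam$, with $k\in\bZ_{\ge0}$ and $\lam\in(0,1]\cap\bQ$, let $I^c(h)$ be the Hodge ideal $I_k(\lam\cdot\{h=0\})$. We use three facts.
\begin{enumerate}
\item Hodge ideals commute with smooth pullback \cite{MP1}.
\item If $H$ is a smooth hypersurface and $h|_H$ is reduced, then $I^c(h|_H)\subset I^c(h)\cO_H$ \cite[Theorem 13.1]{MP1}.
\item For semi-quasihomogeneous $h$, the ideal $I^c(h)$ agrees modulo $(h,\pa h)$ with the ideal of functions $\varphi$ such that all terms of $\varphi\,\dd y$ have weight $\ge c$. Indeed, both agree there with the microlocal $V$-filtration, by \cite[Theorem A$'$]{MP2} and \cite[1.4, 1.6]{JKSY}.
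\end{enumerate}

Suppose $\chi\ne0$, and let $\chi_0$ be its part of highest weight, say $a_0<a$. Put $c=n-a_0$. The socle of $Q_g$ has weight $n-\al_p$. By duality there is a weighted homogeneous $\varphi_0$ with $\wt(\varphi_0\dd y)=c$ and $\varphi_0\chi_0\ne0$ in $Q_g$. By (3), and since $g\in(\pa g)$ and $I^c(g)$ is graded, we may take $\varphi_0\in I^c(g)$.

Let $\hat G(y,t)$ be the weighted homogenization of $G$, with the weights scaled to be integers and $t$ of weight one. Thus $\hat G(y,0)=g$. By (2), $\varphi_0$ lifts to a weighted homogeneous $\hat\varphi\in I^c(\hat G)$. Over $t\ne0$ the family of hypersurfaces $\hat G=0$ is trivial. So $\varphi=\hat\varphi(y,1)$ lies in $I^c(G)$ by (1), and its part of highest weight is $\varphi_0$.

Let $q$ be a successor. By (3) and $G\chi=0$, the local class of $\varphi\chi$ at $q$ has a representative of weight at least $c-\al_q+a>n-\al_q$. It is therefore zero. At the other critical points $G$ is a unit, so the local class of $\chi$ is zero. Hence $\varphi\chi=0$ in $Q_G$. This contradicts $\varphi_0\chi_0\ne0$, because $Q_g$ is the graded module associated with $Q_G$.
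\end{proof}

\begin{lem}\label{lemKey}
Let $\psi\in\cG_G$ and $c\in\bC$ satisfy $(\theta+\ga)\psi=c\,\dd y$. Assume one of the following:
\begin{enumerate}
\item[(i)] $\ga<\al_p$, and $\psi^\ga_q=0$ for all successors $q$;
\item[(ii)] $p$ is simple, and $\al_p\le\ga<\al'_p$.
\end{enumerate}
Then $\psi=0$ and $c=0$.
\end{lem}
\begin{proof}
At infinity we have $(\ga-a)\psi_p^a=c(\dd y)_p^a$. The right side is zero for $a>\al_p$ and equals $c\,\dd y$ for $a=\al_p$. In case (ii) all $m_i$ have weight $<1$, so $\cG_g^\ga=0$ if $\ga>\al_p$, and $\cG_g^{\al_p}=\bC\,\dd y$. In both cases there is therefore a constant $c'$ such that $\psi'=\psi-c'\dd y$ involves only basis elements $u^jm_i\dd y$ of weight $<\al_p$.

At a successor $q$ we have $(\dd y)_q^a=0$ for $a<\al_q$, hence for $a<\al_p$ by Lemma \ref{lemTree}(ii). The equation and the hypotheses then give $(\psi')^a_q=0$ for all $a<\al_p$.

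Suppose $\psi'\ne0$, and let $u^k\chi$ be its term of highest degree in $u$. Then $k\ge1$, and $\chi$ is a combination of the $m_i\dd y$ of weight $<\al_p+k$. Comparing coefficients of $u^{k+1}$ in
$$(\theta+\ga)\psi'=(c-c'\ga-c'uG)\dd y$$
gives $G\chi=0$ in $Q_G$. By Lemma \ref{lemLead}, $\chi$ has weight $\ge\al_p+k$ at each successor. If $p$ is simple, the same lemma shows that $\chi$ vanishes at each successor, and so $\chi=0$. Otherwise $n\ge2$, and $\chi=0$ by Lemma \ref{lemH}. This is a contradiction.

Thus $\psi'=0$. The coefficient of $u$ in the last display now gives $c'G\,\dd y=0$ in $Q_G$. By Lemma \ref{lemTree}(i), $c'=0$. Hence $\psi=0$ and $c=0$.
\end{proof}

\subsection{The primitive along the resolution}
In a chart $p$ put $u=z\tau^N$, so that $e^{zf}=e^{uF}$, and write $\phi^*\eta=\bar\eta+\frac{\dd\tau}\tau\wedge\eta'$, with $\bar\eta$ and $\eta'$ free of $\dd\tau$. In $\bar\eta e^{u(F-g)}$ take the coefficient of $\tau^{N\ga}$, and then its part of weight $\ga$. This is a finite sum, and we denote its class by
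$$\rho_p(\ga)\in\cG_g^\ga.$$
If $p$ is not terminal, use the coordinates (\ref{eqSub}) and $u'=z(\tau')^{N'}=u\tau^\ka$, and let
$$\Psi_p(\ga)\in\cG_G$$
be the class of the coefficient of $(\tau')^{N'\ga}$ in $\bar\eta e^{u'(F'-G)}$. Coefficients of non-integral powers are zero.

\begin{lem}\label{lemComp}
Let $p$ be a non-terminal chart.

(i) $\Psi_p(\ga)^\ga_p=\rho_p(\ga)$, and $\Psi_p(\ga)^\ga_q=\rho_q(\ga)$ for each successor $q$.

(ii) $(N+\ka)(\theta+\ga)\Psi_p(\ga)$ equals $0$ if $\ga<\beta_p$, and $U(0)\tilde b(\theta)\dd y$ if $\ga=\beta_p$.
\end{lem}
\begin{proof}
(i) The substitution (\ref{eqSub}) multiplies a monomial form of weight $\ga$ by $\tau^{\ka\ga}$, and $\tau^{N\ga+\ka\ga}=(\tau')^{N'\ga}$. Since $e^{u(F-g)}=e^{u'(F'-G)}e^{u'(G-g)}$, the first equality follows.

The second is clear, except for the substitution $y\mapsto y+O(\tau)$ made in the chart $q$ to reach (\ref{eqNF}). This substitution does not change the classes in $\cG_{F_0}$ of the coefficients of $\bar\eta e^{u(F-F_0)}$. Indeed, after clearing a power of $\tau$, these classes are obtained by applying powers of $\pa_\tau$, at fixed $u$, to $\bar\eta e^{uF}$ and setting $\tau=0$. The substitution changes $\pa_\tau$ by the Lie derivative along a vector field in the $y$-directions, whose values on $n$-forms in $y$ are exact. Moreover $\pa_\tau$ preserves exact forms.

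(ii) Pull back (\ref{eqEta}) to the coordinates $(y',\tau')$ and divide by $\dd\tau'/\tau'$. Modulo forms exact in $y'$, the left side becomes $(\tau'\pa_{\tau'}+N'\theta)(\bar\eta e^{u'F'})$, with $\pa_{\tau'}$ taken at fixed $u'$. The $h_j$ vanish at the origin, so they become divisible by $\tau'$. The right side is therefore
$$(\tau')^{\nu'}rU(0)\,\tilde b(\theta)e^{u'G}\dd y'$$
plus higher powers of $\tau'$. Compare the coefficients of $(\tau')^{N'\ga}$ and divide by $r$.
\end{proof}

\begin{lem}\label{lemTerm}
If $p$ is terminal, then $\tilde b(-\al_p)=0$, and $\rho_p(\ga)=0$ for all $\ga\le\al_p$.
\end{lem}
\begin{proof}
All terms of $F$ have weight $\ge1$, so $F\in(y)^2$. By (\ref{eqChart}), the fields $\pa_{x_i}$ have poles only along $\tau=0$ in the chart. Hence $\phi^*J\subset(y)$. Let $W\subset\bC[[y]]((\tau))[u]$ consist of the elements with only terms of positive weight. The space $We^{uF}$ is stable under multiplication by functions, under $\theta$, and under $\pa_\tau$. Moving the $\pa_{y_i}$ to the left, we get
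$$\phi^*(\cD[\theta]Je^{zf})\,\dd y\subset We^{uF}\dd y+(\text{forms exact in }y).$$
Since $e^{u(F-g)}$ has no terms of negative weight, all components of weight $\le\al_p$ of such a form vanish in $\cG_g$. Applied to $\bar\eta e^{uF}$, this gives the second claim. Applied to (\ref{eqFE}), it gives $\tilde b(-\al_p)\dd y=0$.
\end{proof}

\begin{lem}\label{lemProp}
If $\ga<\min(\al_p,\beta_p)$, then $\rho_p(\ga)=0$.
\end{lem}
\begin{proof}
For terminal $p$ this is Lemma \ref{lemTerm}. Otherwise every successor $q$ satisfies $\ga<\min(\al_q,\beta_q)$, by Lemma \ref{lemTree}(ii) and (\ref{eqRatio}). As there are finitely many charts, we may assume by induction that $\rho_q(\ga)=0$ for all successors. Lemmas \ref{lemComp} and \ref{lemKey}(i) give $\Psi_p(\ga)=0$, and hence $\rho_p(\ga)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmR}}
In case (b), Lemma \ref{lemTree}(ii) and (\ref{eqRatio}) show inductively that every chart satisfies $\nu/N<\beta_p\le\al_p$, and that $\beta_p<\al_p$ if $p$ is not terminal. In particular $e(\ga)\le1$. In case (a) all charts are simple, and the same induction gives $\nu/N\le\al'_p$ and $\beta_p<\al'_p$.

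\smallskip
\emph{Step 1: the divisors $E_p$.} If $p$ is terminal, then $\tilde b(-\beta_p)=0$ by Lemma \ref{lemTerm}. Otherwise put $\ga=\beta_p$ and
$$\psi=(N+\ka)\Psi_p(\ga)-U(0)b_\ga(\theta)\dd y.$$
By Lemma \ref{lemComp}(ii), $(\theta+\ga)\psi=U(0)\tilde b(-\ga)\dd y$. If $\ga<\al_p$, then $\ga<\min(\al_q,\beta_q)$ for every successor $q$, so $\psi_q^\ga=0$ by Lemmas \ref{lemComp}(i) and \ref{lemProp}. If $\ga\ge\al_p$, we are in case (a) and $\ga<\al_p'$. Either way Lemma \ref{lemKey} applies, and gives
\begin{equation}\label{eqPsi}
\tilde b(-\ga)=0,\qquad\Psi_p(\ga)=\frac{U(0)}{N+\ka}\,b_\ga(\theta)\dd y\qquad(\ga=\beta_p).
\end{equation}

\smallskip
\emph{Step 2: the divisor $E_0$ in case (b).} We show that $\tilde\al(f)=\beta_0$. By (\ref{eqUB}) and by the semicontinuity of the minimal exponent \cite[Theorem E]{MP2},
$$\ga:=\tilde\al(f_d)\le\tilde\al(f)\le\beta_0.$$
Consider the quotient of $\cD[s]f_d^s$ by $\cD[s](f_d,\pa f_d,s+\ga)f_d^s$. It is nonzero by \ref{subB}. It is supported at the origin, because $\ga<\al_p$ for all initial $p$. So it is a sum of copies of the module $\bC[\pa]\delta$, on which $\sum w_i\pa_ix_i$ has only eigenvalues $\le0$. The class of $f_d^s$ is an eigenvector with eigenvalue $|w|-d\ga$. Hence $\ga\ge\beta_0$.

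\smallskip
\emph{Step 3: the divisor $E_0$ in case (a).} Put $\ga=\beta_0$ and give $z$ weighted degree $-d$. Let $\eta_0$ be the part of weighted degree $|w|$ of $\eta e^{z(f-f_d)}$. It is a polynomial form, and (\ref{eqEta}) gives $\dd(\eta_0e^{zf_d})=\tilde b(\theta)e^{zf_d}\dd x$. We also have $\dd(e^{zf_d}\iota_\eps\dd x)=d\cdot(\theta+\ga)e^{zf_d}\dd x$. Define $\eta_1$ by
$$\eta_1e^{zf_d}=\eta_0e^{zf_d}-\tfrac1d\,b_\ga(\theta)e^{zf_d}\iota_\eps\dd x,\qquad\text{so that}\quad\dd(\eta_1e^{zf_d})=\tilde b(-\ga)e^{zf_d}\dd x.$$
We claim that $\eta_1$ can be made independent of $z$ by subtracting exact forms from $\eta_1e^{zf_d}$.

Let $p$ be an initial chart with slice $S$, and let $\psi,\omega\in\cG_{F_0}$ be the classes of $\eta_1|_S$ and $\iota_\eps\dd x|_S$. Note that $\omega=U|_{\tau=0}\,\dd y$, and that the component of weight $\ga$ of $\eta_0|_S$ is $\rho_p(\ga)$. As in Lemma \ref{lemComp}(ii), we have $d\cdot(\theta+\ga)\psi=\tilde b(-\ga)\omega$. So $\psi_p^a=0$ for $a<\al_p$, $a\ne\ga$. If $\ga<\al_p$, then also $\psi_p^\ga=\rho_p(\ga)=0$ by Lemma \ref{lemProp}. Thus $\psi^a_p=0$ for all $a<\al_p$.

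Let $z^k\chi$ be the term of highest degree in $z$ of $\eta_1$, and suppose $k\ge1$. Then $\dd f_d\wedge\chi=0$, and $\chi|_S=0$ in $Q_{F_0}$ by Lemma \ref{lemLead}. So $\chi$ defines a class in the cohomology $H^n$ of the Koszul complex $(\Omega^\bullet_{\bC^{n+1}},\dd f_d\wedge)$. We show that this class is zero.

Near $p$ the $\bC^*$-action gives coordinates $(y,\tau)$, with $\tau$ close to $1$, in which $f_d=\tau^dg(y)$. After rescaling $y$ we have $f_d=g(y)$. Then $H^n=Q_g\otimes\bC\{\tau-1\}$ near $p$, and evaluation at a value of $\tau$ is restriction to the corresponding translate of $S$. Since $\chi$ is weighted homogeneous, its class vanishes on all these translates. So the class is supported at the origin. The Jacobian ideal of $f_d$ has height $\ge n$, so the Koszul complex is exact in degrees $<n$. Therefore $\Omega^n/\dd f_d\wedge\Omega^{n-1}$ has projective dimension $\le n$, hence positive depth at the origin. The class is thus zero.

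Write $\chi=\dd f_d\wedge\zeta$ with $\zeta$ weighted homogeneous. Subtracting $\dd(z^{k-1}\zeta e^{zf_d})$ lowers $k$ and does not change the classes $\psi$. This proves the claim. We are left with $\eta_1=\iota_\xi\dd x$, where $\xi$ has weighted degree zero and
$$\xi f_d=0,\qquad\dv\xi=\tilde b(-\beta_0).$$
If $E_0\in\cE$, there is no dilation, and so $\tilde b(-\beta_0)=0$.

\smallskip
\emph{Step 4: double roots.} Let $e(\ga)=2$. Then we are in case (a), and there is a chart $p$ with $\nu/N=\beta_p=\al_p=\ga$. By Step 1, $\tilde b(-\ga)=0$. It remains to prove that $B:=b_\ga(-\ga)$ is zero. We compute $\rho_p(\ga)$ from each of the two divisors. From $E_p$, by (\ref{eqPsi}) and Lemma \ref{lemComp}(i),
\begin{equation}\label{eqRho}
\rho_p(\ga)=\frac{B}{N+\ka}\,U(0)\dd y.
\end{equation}
By Lemma \ref{lemTerm} this also holds for $\ka=\infty$, the right side being read as $0$.

Suppose that $p$ is a successor of another chart. Applying (\ref{eqPsi}) and Lemma \ref{lemComp}(i) to that chart gives $\rho_p(\ga)=\frac BN\,U(0)\dd y$, where $N$ and $U$ are still those of $p$. Since $\ka>0$, comparison with (\ref{eqRho}) gives $B=0$.

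Suppose that $p$ is initial. Then $\ga=\beta_0$, and the field $\xi$ of Step 3 has divergence zero. For each initial chart $q$ with $\al_q=\ga$, Step 3 gives $\rho_q(\ga)=(B/d+\lam_q)U_q(0)\dd y$. By (\ref{eqRho}),
$$\lam_q=-B\left(\frac1d-\frac1{d+\ka_q}\right).$$
For the other initial charts $\lam_q=0$, by Lemma \ref{lemVF}(i). If $B\ne0$, the field $\xi/B$ contradicts Lemma \ref{lemVF}(ii). Hence $B=0$. $\hfill\Box$

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}
In case (a) of Theorem \ref{thmB}, $f$ is iterated semi-weighted homogeneous by Lemma \ref{lemTree}(iii). So both cases follow from Theorems \ref{thmP} and \ref{thmR}.

For Theorem \ref{thmA} take $w=(1,\ldots,1)$. We check that $(n+1)/d\le\al'_p$. If $p$ has type $A_1$, then $\al'_p=n/2+1$ and this is clear. Otherwise $d\ge3$. Choose linear coordinates so that $x_0=0$ is a general hyperplane. Then $f_d(0,y)$ is a homogeneous isolated singularity of degree $d$ in $n$ variables, and its second spectral number is $(n+1)/d$. The family $f_d(t,y)$ deforms it to the transversal singularity at $p$. So $\al'_p\ge(n+1)/d$ by semicontinuity of the spectrum \cite{St}, and Theorem \ref{thmB}(a) applies. $\hfill\Box$

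\end{document}
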